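\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\des}{des}
\newcommand{\Bn}{{\mathfrak B}_n}
\newcommand{\Dn}{{\mathfrak D}_n}

\begin{document}

\begin{center}
{\large \bf The Real-rootedness of Eulerian Polynomials\\ via Moving Averages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We give a short proof of the theorem of Savage and Visontai that the Eulerian polynomial of type $D$ and the affine Eulerian polynomial of type $B$ have real, interlacing zeros. At a point of the upper half-plane, the two half Eulerian polynomials of type $D$ turn out to be values of a repeated moving average of one polygonal spiral, and averaging preserves the direction in which a spiral turns. The proof uses only the description of descents by signed permutations and elementary calculus. It also yields Hyatt's interlacing theorems.

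\noindent \emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 20F55, 41A15.

\noindent \emph{Keywords:} Eulerian polynomials, affine Eulerian polynomials, real zeros, interlacing, moving averages.

\section{Introduction}

The Eulerian polynomial of a finite Coxeter group counts its elements by descents. Brenti \cite{Brenti} conjectured that all its zeros are real, and reduced the question to type $D$. Dilks, Petersen, and Stembridge \cite{DPS} made the parallel conjecture for affine descents in Weyl groups, where type $B$ was one of two unresolved cases.

We use the standard description of these statistics by signed permutations, see \cite{Brenti,DPS}. Let $\Bn$ consist of the words $\sigma=(\sigma_1,\ldots,\sigma_n)$ of integers whose absolute values form a permutation of $\{1,\ldots,n\}$, and let $\Dn$ consist of those with an even number of negative entries. Write $\chi(\cdot)$ for $1$ or $0$ according as the enclosed statement is true or false. For any real vector $u=(u_1,\ldots,u_n)$, put
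\begin{align*}
\des_B u&=\chi(u_1<0)+\sum_{i=1}^{n-1}\chi(u_i>u_{i+1}),\\
\des_D u&=\chi(-u_1>u_2)+\sum_{i=1}^{n-1}\chi(u_i>u_{i+1})\qquad(n\ge2).
\end{align*}
For $n\ge 2$, the Eulerian polynomial of type $D$ and the affine Eulerian polynomial of type $B$ are
\[
D_n(x)=\sum_{\sigma\in\Dn}x^{\des_D\sigma},\qquad
\widetilde B_n(x)=\sum_{\sigma\in\Bn}x^{\des_B\sigma+\chi(\sigma_{n-1}+\sigma_n>0)}.
\]

Suppose that $F$ and $G$ are real-rooted polynomials with positive leading coefficients, whose zeros, with multiplicity, are $s_1\ge s_2\ge\cdots$ and $r_1\ge r_2\ge\cdots$ respectively. Then $F$ interlaces $G$, written $F\preceq G$, if $r_1\ge s_1\ge r_2\ge s_2\ge\cdots$. Equivalently, in every interval $[c,\infty)$ the number of zeros of $G$ exceeds that of $F$ by $0$ or $1$. The following theorem is due to Savage and Visontai \cite{SV}; we state it as in Yang and Zhang \cite[Theorem 1.1]{YZ}.

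\begin{thm}\label{thm:main}
For $n\ge2$, all zeros of $D_n(x)$ and of $\widetilde B_n(x)$ are real, and
\[
D_n(x)\preceq\widetilde B_n(x).
\]
\end{thm}

Savage and Visontai refine $D_n(x)$ by the last entry and show that the resulting recurrence preserves compatibility. Br\"and\'en \cite{Branden} gave a version of this argument that avoids inversion sequences. The refined polynomials do not interlace at the start of the recurrence, so the induction begins with a separate verification for the eight polynomials of rank four.

Yang and Zhang \cite{YZ} took another route. They combine identities from \cite{Stembridge} and \cite{DPS} with the real-rootedness in type $A$, the Borcea--Br\"and\'en characterization of stability preservers \cite{BB}, and the Hermite--Biehler theorem. More recently, Ma \cite{Ma1} supplied the details of his 2012 argument for $D_n(x)$, which rests on Stembridge's identity and a comparison of the zeros in types $A$ and $B$. In \cite{Ma2} he treats more general linear combinations, and settles the stability conjecture posed in \cite{YZ}.

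Let $D_n^+(x)$ and $D_n^-(x)$ be the contributions to $D_n(x)$ of the words with $\sigma_n>0$ and with $\sigma_n<0$. Split $\sum_{\sigma\in\Bn}x^{\des_B\sigma}$ into $B_n^+(x)$ and $B_n^-(x)$ in the same way. Hyatt \cite{Hyatt} deduced the next result on these half Eulerian polynomials from \cite{SV}, and it is also proved in \cite{YZ}.

\begin{thm}\label{thm:half}
{\rm(i)} For $n\ge1$, we have $B_n^+(x)\preceq x^nB_n^+(1/x)$.

{\rm(ii)} For $n\ge2$, we have $D_n^+(x)\preceq x^nD_n^+(1/x)$.
\end{thm}

We shall prove both theorems from the definitions above. We too refine by the last entry, but we let it vary continuously, so that the recurrence becomes a moving average and commutes with translations. The point, which we have not seen elsewhere, is that the initial function for type $D$ is the sum of a well-behaved function and its translate. The induction can then be run on that one summand, starting in rank two. This removes the verification in rank four, and it requires no stability theorem, no formula relating type $D$ to type $A$, and no prior knowledge of the zeros of any Eulerian polynomial.

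\section{Spirals}

This section contains the two lemmas that we need. For complex numbers $a$ and $b$, let
\[
a\wedge b=\Im(\bar a b)=|a||b|\sin(\arg b-\arg a).
\]
This product is bilinear over $\mathbb R$, and $a\wedge a=0$. Hence, for any complex $x$,
\begin{equation}\label{eq:wedge}
(a+b)\wedge(b+xa)=a\wedge b+b\wedge xa+|a|^2\Im x .
\end{equation}

The first lemma is the classical half-plane test for interlacing, see \cite[Chapter 6]{RS}. We include its proof.

\begin{lem}\label{lem:test}
Let $F$ and $G$ be real polynomials with positive leading coefficients. If $F(x)G(x)\ne0$ and $F(x)\wedge G(x)\ge0$ whenever $\Im x>0$, then $F$ and $G$ are real-rooted and $F\preceq G$.
\end{lem}

\begin{proof}
Nonreal zeros come in conjugate pairs, so there are none. The quotient $R=G/F$ satisfies $\Im R\ge0$ in the upper half-plane. Near a zero or pole $r$ of $R$, we have $R(x)\sim c(x-r)^m$ with $c$ real and $c,m\neq0$. Thus $c\sin m\theta\ge0$ for $0<\theta<\pi$, which forces either $m=1$ and $c>0$, or $m=-1$ and $c<0$. As we move along the real line from right to left, $R$ therefore passes from positive to negative at each zero, and from negative to positive at each pole. Since $R$ starts out positive, its zeros and poles alternate, beginning with a zero. Counting them in each interval that is unbounded to the right gives $F\preceq G$.
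\end{proof}

Now fix $x$ with $\Im x>0$. Call a piecewise continuous function $g\colon\mathbb R\to\mathbb C$ a \emph{spiral} if it is not zero almost everywhere and
\begin{align}
g(t+2)&=xg(t)&&\text{for all }t,\label{eq:period}\\
g(s)\wedge g(t)&\ge0&&\text{whenever }s\le t\le s+2.\label{eq:turn}
\end{align}
Define the (unnormalized) moving average of $g$ by
\[
Kg(t)=\int_t^{t+2}g(v)\,dv .
\]
The operator $K$ is linear and commutes with translations, so it preserves \eqref{eq:period}. Such averages were used by Schoenberg \cite{Schoenberg} to generate the exponential Euler splines; see also de Boor \cite{deBoor} for the way these curves turn. The second lemma is a continuous counterpart of \cite[Theorem 2.3]{SV}.

\begin{lem}\label{lem:spiral}
If $g$ is a spiral, then $Kg$ is a spiral that vanishes nowhere.
\end{lem}

\begin{proof}
Let $s\le t\le s+2$. By \eqref{eq:period}, the integrals of $g$ over the consecutive intervals $[s,t]$, $[t,s+2]$, $[s+2,t+2]$ have the form $a$, $b$, $xa$. Two adjacent intervals have total length $2$, so integrating \eqref{eq:turn} in both variables gives $a\wedge b\ge0$ and $b\wedge xa\ge0$. By \eqref{eq:wedge},
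\[
Kg(s)\wedge Kg(t)=(a+b)\wedge(b+xa)\ge\Big|\int_s^t g\Big|^2\Im x\ge 0 .
\]
This is \eqref{eq:turn} for $Kg$. If $Kg(s)=0$, the same inequality gives $\int_s^tg=0$ for every $t\in[s,s+2]$. Then $g$ vanishes almost everywhere on $[s,s+2]$, and by \eqref{eq:period} on $\mathbb R$, a contradiction.
\end{proof}

\section{Interlacing}

We now prove Theorems \ref{thm:main} and \ref{thm:half}. Let $n\ge2$. We begin with two known relations, which also appear in \cite{YZ}. Negating $\sigma_1$ exchanges $\Dn$ with its complement in $\Bn$, and changes neither $\des_D\sigma$ nor $\sigma_n$. Hence
\begin{equation}\label{eq:double}
2D_n^{\pm}(x)=\sum_{\sigma\in\Bn:\ \pm\sigma_n>0}x^{\des_D\sigma}.
\end{equation}
If $\tau=(-\sigma_n,\ldots,-\sigma_1)$, then the exponent attached to $\sigma$ in $\widetilde B_n(x)$ equals $\des_D\tau+\chi(\tau_n>0)$. Hence
\begin{equation}\label{eq:affine}
\widetilde B_n(x)=2\big(D_n^-(x)+xD_n^+(x)\big).
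\end{equation}

The heart of the proof is that both halves of $D_n(x)$ lie on one spiral.

\begin{thm}\label{thm:formula}
Let $\Im x>0$, and define $g$ by \eqref{eq:period} and
\[
g(t)=\begin{cases}1-t+xt,&0\le t<1,\\ 0,&1\le t<2.\end{cases}
\]
Then $g$ is a spiral, and for $n\ge2$,
\[
D_n^+(x)=n!\,(K^{n-1}g)(0),\qquad D_n^-(x)=n!\,(K^{n-1}g)(1).
\]
\end{thm}

\begin{proof}
For each integer $m$, the function $g$ runs along the segment from $x^m$ to $x^{m+1}$ on $[2m,2m+1)$, and it is zero outside these intervals. So, where $g\ne0$, it has a nondecreasing argument, which grows by $\arg x\in(0,\pi)$ when $t$ grows by $2$. This gives \eqref{eq:turn}, and $g$ is a spiral.

Next we replace sums over permutations by integrals over a cube, a familiar device \cite{Stanley,EKP}. For $k\ge2$ and $0\le t<2$, let
\[
f_k(t)=\frac12\int_{[-1,1]^{k-1}}x^{\des_D(u_1,\ldots,u_{k-1},1-t)}\,du_1\cdots du_{k-1},
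\]
and extend $f_k$ to $\mathbb R$ by \eqref{eq:period}. The hyperplanes $u_i=0$ and $u_i=\pm u_j$ cut $[-1,1]^n$ into simplices of volume $1/n!$, one around each point $\sigma/(n+1)$ with $\sigma\in\Bn$. On each of them, $\des_D u$ and the sign of $u_n$ are constant. Thus \eqref{eq:double} reads
\begin{equation}\label{eq:halves}
D_n^+(x)=n!\int_0^1f_n,\qquad D_n^-(x)=n!\int_1^2f_n .
\end{equation}
Appending $1-t$ to a vector that ends in $1-s$ creates a descent exactly when $s<t$. Therefore
\[
f_{k+1}(t)=x\int_0^tf_k+\int_t^2f_k=Kf_k(t)
\]
for $0\le t<2$, and hence for all $t$.

It remains to find $f_2$. If $|u_1|>|u_2|$, then $\des_D(u_1,u_2)=1$. If $|u_1|<|u_2|$, then $\des_D(u_1,u_2)$ is $0$ for $u_2>0$ and $2$ for $u_2<0$. So $f_2(t)=1-t+xt$ on $[0,1)$, while on $[1,2)$ we get $f_2(t)=x(2-t)+x^2(t-1)=xg(t-1)=g(t+1)$. In other words,
\begin{equation}\label{eq:split}
f_2(t)=g(t)+g(t+1)\qquad\text{for all }t.
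\end{equation}
Since $K$ commutes with translations, $f_n(t)=h(t)+h(t+1)$ with $h=K^{n-2}g$. Consequently
\[
\int_j^{j+1}f_n=\int_j^{j+2}h=(K^{n-1}g)(j),
\]
and the cases $j=0,1$ turn \eqref{eq:halves} into the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Im x>0$, and put $a=D_n^+(x)$ and $b=D_n^-(x)$. By Theorem \ref{thm:formula} and Lemma \ref{lem:spiral}, the numbers $a$, $b$, $xa$ are the values at $0$, $1$, $2$ of the nowhere vanishing spiral $n!\,K^{n-1}g$. Thus
\begin{equation}\label{eq:ab}
ab\ne0,\qquad a\wedge b\ge0,\qquad b\wedge xa\ge0 .
\end{equation}
By \eqref{eq:affine} and \eqref{eq:wedge},
\[
D_n(x)\wedge\widetilde B_n(x)=2\,(a+b)\wedge(b+xa)\ge2|a|^2\Im x>0 .
\]
In particular neither polynomial vanishes at $x$, and Lemma \ref{lem:test} finishes the proof.
\end{proof}

Hyatt's theorem needs nothing further except a change of initial function.

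\begin{proof}[Proof of Theorem \ref{thm:half}]
The map $\sigma\mapsto-\sigma$ on $\Bn$ replaces $\des_B$ by $n-\des_B$ and $\des_D$ by $n-\des_D$. With \eqref{eq:double}, this shows that the right-hand sides in (i) and (ii) are $B_n^-(x)$ and $D_n^-(x)$. Part (ii) now follows from \eqref{eq:ab} and Lemma \ref{lem:test}.

For (i), define $f_k$ for $k\ge1$ as before, but with $\des_B$ in place of $\des_D$ and without the factor $\frac12$. Then \eqref{eq:halves} holds with $B_n^\pm$ in place of $D_n^\pm$, and again $f_{k+1}=Kf_k$. The function $f_1$ equals $1$ on $(0,1)$ and $x$ on $(1,2)$. Away from the integers we thus have $f_1(t)=e(t)+e(t+1)$, where $e$ is the spiral that equals $x^m$ on each $[2m,2m+1)$ and is zero elsewhere. As above,
\[
B_n^+(x)=n!\,(K^ne)(0),\qquad B_n^-(x)=n!\,(K^ne)(1),
\]
and Lemmas \ref{lem:spiral} and \ref{lem:test} give $B_n^+(x)\preceq B_n^-(x)$.
\end{proof}

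As an illustration, for $n=3$ Theorem \ref{thm:formula} gives $D_3^+(x)=1+7x+4x^2$ and $D_3^-(x)=4x+7x^2+x^3$. These recover $D_3(x)=1+11x+11x^2+x^3$ and $\widetilde B_3(x)=10x+28x^2+10x^3$.

We close by noting why \eqref{eq:split} matters. The type $D$ function $f_2$ is not itself a spiral: at $t=2$ it jumps backwards from $x^2$ to $x$. This mirrors the fact that the refined polynomials $2,2x,2x,2x^2$ of rank two in \cite{SV} do not form an interlacing sequence. Formula \eqref{eq:split} shows that the defect comes only from superposing two translates of one spiral. In the last integration, the two translates join to form one more moving average, and the defect disappears.

\begin{thebibliography}{99}

\bibitem{deBoor}
C. de Boor, On the cardinal spline interpolant to $e^{iut}$, SIAM J. Math. Anal. 7 (1976), 930--941.

\bibitem{BB}
J. Borcea and P. Br\"and\'en, P\'olya--Schur master theorems for circular domains and their boundaries, Ann. of Math. 170 (2009), 465--492.

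\bibitem{Branden}
P. Br\"and\'en, Unimodality, log-concavity, real-rootedness and beyond, in: Handbook of Enumerative Combinatorics, CRC Press, 2015; arXiv:1410.6601.

\bibitem{Brenti}
F. Brenti, $q$-Eulerian polynomials arising from Coxeter groups, European J. Combin. 15 (1994), 417--441.

\bibitem{DPS}
K. Dilks, T.K. Petersen, and J.R. Stembridge, Affine descents and the Steinberg torus, Adv. in Appl. Math. 42 (2009), 423--444.

\bibitem{EKP}
R. Ehrenborg, S. Kitaev, and P. Perry, A spectral approach to consecutive pattern-avoiding permutations, J. Comb. 2 (2011), 305--353.

\bibitem{Hyatt}
M. Hyatt, Recurrences for Eulerian polynomials of type B and type D, Ann. Comb. 20 (2016), 869--881; arXiv:1404.3110.

\bibitem{Ma1}
S.-M. Ma, The half interlacing property among the types $A$, $B$ and $D$ Eulerian polynomials, arXiv:2608.02357. The 2012 argument is in arXiv:1205.6242.

\bibitem{Ma2}
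S.-M. Ma, Sharp bounds and interlacing for linear combinations of Eulerian-type polynomials, arXiv:2611.37621.

\bibitem{RS}
Q.I. Rahman and G. Schmeisser, Analytic Theory of Polynomials, Oxford University Press, 2002.

\bibitem{SV}
C.D. Savage and M. Visontai, The $\mathbf s$-Eulerian polynomials have only real roots, Trans. Amer. Math. Soc. 367 (2015), 1441--1466; arXiv:1208.3831.

\bibitem{Schoenberg}
I.J. Schoenberg, A new approach to Euler splines, J. Approx. Theory 39 (1983), 324--337.

\bibitem{Stanley}
R.P. Stanley, Eulerian partitions of a unit hypercube, in: Higher Combinatorics (M. Aigner, ed.), Reidel, 1977, p.~49.

\bibitem{Stembridge}
J.R. Stembridge, Some permutation representations of Weyl groups associated with the cohomology of toric varieties, Adv. Math. 106 (1994), 244--301.

\bibitem{YZ}
A.L.B. Yang and P.B. Zhang, The real-rootedness of Eulerian polynomials via the Hermite--Biehler theorem, DMTCS Proc. FPSAC 2015, 465--474; arXiv:1501.05824.

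\end{thebibliography}

\end{document}
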